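\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Expansion of the infinite product\\
{\Large $(1-x)(1-x^2)(1-x^3)(1-x^4)\cdots$}\\
by an interchange of two letters\thanks{The result is the pentagonal number
theorem of L.~Euler, \emph{Evolutio producti infiniti
$(1-x)(1-xx)(1-x^3)$ etc.\ in seriem simplicem} (E541), Acta Acad.\ Sci.\ Imp.\
Petrop.\ 1780 (1783), 47--55. The proof occupies \S\S1--5 and uses no outside
result. Earlier work is credited and compared in \S\S7--9.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{\S1}
Let $s=(1-x)(1-x^2)(1-x^3)\cdots$, regarded as a formal power series. To expand
it, take any integers $k,l$, of either sign, with $k+l\ge1$, and put
\[
  u(k,l)=(-1)^k\,x^{\binom k2-kl}\prod_{-k<j<l}(1-x^j),
\]
where $\binom k2=k(k-1)/2$. For $n\ge1$ let
\[
  s_n=\sum_{k+l=n}x^k\,u(k,l),
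\]
with $k$ running over all integers. When $k+l=1$ the product is empty and
$k-kl=k^2$, so
\[
  s_1=\sum_{k=-\infty}^{\infty}(-1)^k x^{k(3k-1)/2}.
\]
We shall see that $s_n$ agrees with $s$ below degree $n$, and that it does not
depend on~$n$.

\paragraph{\S2}
The negative $j$ in the product, if there are any, add up to at least
$-\binom k2$. Hence the term $x^ku(k,l)$ of $s_n$ contains no exponent smaller
than
\[
  k-kl=k(k+1-n).
\]
This bound tends to infinity with $|k|$, so each power of $x$ occurs in only
finitely many terms, and our sums may be rearranged freely. The bound is at
least $n$ when $k<0$ or $k\ge n$. The terms with $0<k<n$ vanish, since they have
the factor $1-x^0$. Below degree $n$ only the term $k=0$ is left, and so
\begin{equation}\label{near}
  s_n\equiv\prod_{0<j<n}(1-x^j)\equiv s\pmod{x^n}.
\end{equation}

\paragraph{\S3}
Interchanging $k$ and $l$ turns each factor $1-x^j$ of the product into
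$1-x^{-j}=-x^{-j}(1-x^j)$. There are $k+l-1$ values of $j$, and their sum is
$(k+l-1)(l-k)/2=\binom l2-\binom k2$. Therefore
\begin{equation}\label{swap}
  u(l,k)=(-1)^l x^{\binom l2-kl}\cdot(-1)^{k+l-1}x^{\binom k2-\binom l2}
  \prod_{-k<j<l}(1-x^j)=-u(k,l).
\end{equation}

\paragraph{\S4}
We pass from $s_n$ to $s_{n+1}$ by raising $l$ by one in every term. By
definition $x^ku(k,l+1)=(1-x^l)\,u(k,l)$, and so
\begin{equation}\label{step}
  s_{n+1}-s_n=\sum_{k+l=n}(1-x^k-x^l)\,u(k,l).
\end{equation}
Now interchange $k$ and $l$. The range of summation and the factor $1-x^k-x^l$
are unchanged, while $u$ changes sign. The sum is thus its own negative, and is
zero.

\paragraph{\S5}
It follows that $s_1=s_n\equiv s\pmod{x^n}$ for every $n$. Hence $s=s_1$, and we
have proved the theorem:
\[
  \boxed{\ \prod_{j=1}^{\infty}(1-x^j)
  =\sum_{k=-\infty}^{\infty}(-1)^k x^{k(3k-1)/2}.\ }
\]
The identity also holds for every complex $x$ with $|x|<1$. Indeed, the partial
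products converge locally uniformly there, so the Taylor coefficients of their
limit are the coefficients just found.

\paragraph{\S6}
As an illustration, the first three sums, with their terms in the order
$k=0,\,n,\,-1,\,n+1,\dots$, are
\begin{align*}
  s_1&=1-x-x^2+x^5+\cdots,\\
  s_2&=(1-x)-x^2(1-x)-x^3(1-x^2)+x^7(1-x^2)+\cdots,\\
  s_3&=(1-x)(1-x^2)-x^3(1-x)(1-x^2)\\
     &\qquad-x^4(1-x^2)(1-x^3)+x^9(1-x^2)(1-x^3)+\cdots.
\end{align*}
All three are the same power series. At each step the first term gains one more
factor of the product, and the remaining terms begin at a higher degree.

\section*{Other investigations of the same series}

\paragraph{\S7}
The closest earlier work is that of Sylvester and Cayley. In $s_n$, combine the
terms $(k,l)=(-r,n+r)$ and $(n+r,-r)$ by means of \eqref{swap}. This gives
\[
  s=\sum_{r\ge0}(-1)^r x^{nr+r(3r-1)/2}\,(1-x^{n+2r})\prod_{r<j<n+r}(1-x^j).
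\]
After division by $(1-x)\cdots(1-x^{n-1})$, this is the case $z=x^n$ of
Sylvester's identity\footnote{J.~J.~Sylvester, \emph{A constructive theory of
partitions, arranged in three acts, an interact and an exodion}, Amer.\ J.\
Math.\ 5 (1882), 251--330.}
\[
  \prod_{j\ge0}(1-zx^j)=\sum_{r\ge0}(-z)^r x^{r(3r-1)/2}\,(1-zx^{2r})
  \prod_{j=1}^{r}\frac{1-zx^{j-1}}{1-x^j}.
\]
So the identities $s_n=s$ are not new. Neither is the plan of drawing the
factors out of the series one at a time. Cayley proved Sylvester's identity in
that way,\footnote{A.~Cayley, \emph{Note on a partition-series}, Collected
Mathematical Papers, vol.~12, no.~826, 217--219.} and Rogers and Ramanujan used
difference equations for series of the same kind.\footnote{L.~J.~Rogers and
S.~Ramanujan, \emph{Proof of certain identities in combinatory analysis}, Proc.\
Cambridge Philos.\ Soc.\ 19 (1919), 211--216.} Reflecting the index of a
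two-sided sum is also a familiar device, which Paule in particular used to
shorten proofs by recurrence.\footnote{P.~Paule, \emph{Short and easy computer
proofs of the Rogers--Ramanujan identities and of identities of similar type},
Electron.\ J.\ Combin.\ 1 (1994), R10.}

What I have not seen elsewhere is the arrangement in two letters that leads to
\eqref{step}. When the series is written one-sidedly, a factor is extracted by
breaking up the terms and recombining the pieces of neighbouring ones. In two
letters, that computation is replaced by the remark that $1-x^k-x^l$ is
symmetric.

\paragraph{\S8}
The shortest earlier algebraic proofs known to me are Euler's own, as condensed
by Andrews,\footnote{G.~E.~Andrews, \emph{Euler's pentagonal number theorem},
Math.\ Mag.\ 56 (1983), 279--284. For the history see J.~Bell, \emph{Euler and
the pentagonal number theorem}, arXiv:math/0510054. For a recent recasting of
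Euler's argument see S.~Chern, \emph{A probabilistic proof of Euler's pentagonal
number theorem}, S\'em.\ Lothar.\ Combin.\ 92 (2025), B92c.} and that of
Shanks.\footnote{D.~Shanks, \emph{A short proof of an identity of Euler}, Proc.\
Amer.\ Math.\ Soc.\ 2 (1951), 747--749.} The first introduces
\[
  f(z)=1-\sum_{m\ge1}z^{m+1}x^m(1-zx)\cdots(1-zx^{m-1})
\]
and shows by telescoping that $f(1)=s$. It then splits the terms and shifts the
index to obtain $f(z)=1-z^2x-z^3x^2f(zx)$. Finally it iterates this equation and
adds up the exponents. Shanks proves by induction that
\[
  \sum_{r=0}^{n}(-1)^r x^{nr+r(r+1)/2}\prod_{r<j\le n}(1-x^j)
  =\sum_{k=-n}^{n}(-1)^k x^{k(3k-1)/2}.
\]
Here too each term is split, the pieces are matched after a shift of the index,
and what is left at the end is identified with the next two terms on the right.

Shanks's summand is $x^{-r}u(-r,n+1)$, so his terms and ours come from one
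array. He sums with $l$ fixed, whereas we sum with $k+l$ fixed, which is a range
that the interchange preserves. For this reason $s_n$ and $s_{n+1}$ can be
subtracted term by term at the same $k$. There is no telescoping to find, no end
term to evaluate, and no recurrence to solve beyond $s_{n+1}=s_n$. The only
calculation of any substance is the sum of consecutive integers in~\S3. The
price is that the sums are infinite, which is dealt with by the bound in~\S2.

\paragraph{\S9}
The proofs of Franklin\footnote{F.~Franklin, \emph{Sur le d\'eveloppement du
produit infini $(1-x)(1-x^2)(1-x^3)\cdots$}, C.~R.\ Acad.\ Sci.\ Paris 92
(1881), 448--450.} and of Bressoud and Zeilberger\footnote{D.~M.~Bressoud and
D.~Zeilberger, \emph{Bijecting Euler's partitions-recurrence}, Amer.\ Math.\
Monthly 92 (1985), 54--55.} also avoid telescoping, by cancelling terms in
pairs. They first translate the theorem into a statement about partitions. They
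then define a map in two cases, and must check that the two branches are well
defined and undo each other. Franklin must also find the partitions on which his
map fails. In \S4 the pairing is $(k,l)\mapsto(l,k)$, which has no cases and is
plainly its own inverse. The other usual route, through Jacobi's triple product
or the $q$-binomial theorem, needs a proof of that more general identity first.

Simplicity is in part a matter of judgement, and several of these proofs are
already short. The present one is simpler in this precise sense: it dispenses
with the telescoping of the algebraic proofs and with the partition maps of the
combinatorial ones, and puts in their place only the sign rule~\eqref{swap}.

\end{document}
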